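\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\def\eps{\varepsilon}
\def\A{\mathbb{A}}
\def\B{\mathfrak{B}}
\def\R{\mathbb{R}}
\def\H{\mathcal{H}}
\def\D{{\rm dom}}
\def\ZZ{\mathfrak{Z}}
\def\Re{\mathfrak{Re\,}}
\def\Im{\mathfrak{Im\,}}
\def\e{{\rm e}}
\def\ii{{\rm i}}
\def\d{{\rm d}}
\def\l{\langle}
\def\r{\rangle}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Sharp conditions for stability]
{Sharp conditions for the stability\\ of second order evolution equations\\ with general dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask when all the finite energy solutions of
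$$\ddot u+Au+f(A)\dot u+B\dot u=0$$
decay to zero. Here $A$ is strictly positive selfadjoint, $f\geq0$ is continuous, and $B\geq0$ need not commute
with $A$. For $B=0$, decay occurs exactly when the zero-set of $f$ has null spectral measure, which answers a
question of Dell'Oro and Pata. For the whole class $0\leq B\leq g(A)$ we find an integral test, which is always
sufficient, and also necessary if $A$ has no discrete spectrum. For arbitrary $A$, we characterize the functions $f$ for which
stability survives all bounded $B$, and those for which it survives all $B$. We also find the optimal bound on $B$ in terms
of $f(A)$. In particular, a bounded additional damping of arbitrarily small norm can destroy stability.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{12cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\noindent
Let $A$ be a strictly positive selfadjoint operator on a separable complex Hilbert space $H$, with spectral measure $E_A$.
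No compactness is required of $A^{-1}$. Given a continuous function $f:\sigma(A)\to[0,\infty)$, with zero-set
$$\ZZ=\{s\in\sigma(A):\,f(s)=0\},$$
and a nonnegative selfadjoint operator $B$, we study the equation
\begin{equation}
\label{MAIN}
\ddot u+Au+f(A)\dot u+B\dot u=0.
\end{equation}
It generates a contraction semigroup $S_B(t)$ on the energy space, which is called {\it stable}
when each of its trajectories tends to zero.

\smallskip
Models of this kind go back to Chen and Russell \cite{CR}. The case $B=0$, with $f$ arbitrary, is the subject of
the paper \cite{DP} by Dell'Oro and Pata. They characterize exponential and semiuniform stability, whereas their
stability theorem \cite[Theorem 9.1]{DP} has a gap: $S_0(t)$ is not stable if $E_A(\ZZ)\neq0$, and it is stable if
$E_A(\ZZ)=0$ and $\ZZ$ is at most countable. Countability comes from the
Arendt-Batty-Lyubich-V\~u theorem \cite{AB,LV}, and the uncountable case is posed as an open problem in \cite[Remark 9.4]{DP}.

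Among the general tools that go beyond countability, the closest is a theorem of Sz.-Nagy and Foias
\cite[Proposition II.6.7]{NF}: a completely nonunitary contraction is stable if its spectrum meets the unit circle in a
Lebesgue null set. There are also the resolvent criteria of Tomilov \cite{TOM} and the recent spectral characterizations
of \cite{CNV}. For dampings not commuting with $A$, the literature mostly concerns rates of decay, under
observability conditions \cite{CPSST} or two-sided bounds \cite{LZ}. In particular, Roschkowski and Gernandt \cite{RG}
prove a comparison principle which transfers exponential and polynomial decay between two dampings, each controlled by a multiple of the other.
On the other side, more damping may give a worse polynomial rate \cite{CPSST}.

\smallskip
We are thus led to the following problems.
\begin{itemize}
\item[$\diamond$] {\it Is $E_A(\ZZ)=0$ enough for stability, whatever the size of $\ZZ$?}
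\smallskip
\item[$\diamond$] {\it If so, is it enough that the total damping be bounded below by $f(A)$?
If not, which upper bounds are needed?}
\end{itemize}

\smallskip
The first answer is positive [see Corollary \ref{DPcor}]. Taken alone, this is not difficult, since for $B=0$ the
modes decouple. The second answer is negative, and the bulk of the paper is devoted to it.
We consider all the operators $0\leq B\leq g(A)$, where $g$ is any continuous function with values in $[0,\infty]$,
and we build an explicit integral $W(x)$ out of $f$ and $g$. If $E_A(\ZZ)=0$ and $W=\infty$ almost everywhere, then all the
semigroups $S_B(t)$ are stable. The converse holds whenever $A$ has no isolated eigenvalues of finite multiplicity
[see Theorem \ref{MAINTH}]. The method also yields three sharp results which require no such restriction on $A$.
\begin{itemize}
\item The condition $E_A(\ZZ)=0$ characterizes stability for all $A$, $f$ and $B\leq\omega(f(A))$ exactly when
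$\int_0^1\d r/\sqrt{r\omega(r)}=\infty$ [see Theorem \ref{OSG}]. For $\omega(r)=r\log^p(1/r)$ near zero, this means $p\leq2$.
\smallskip
\item Stability holds for all bounded $B$ if and only if $\ZZ$ is null both for $E_A$ and for the Lebesgue measure
[see Theorem \ref{BDD}].
\smallskip
\item Stability holds for all $B$ if and only if either $\ZZ$ is empty, or it consists of one point which is not an eigenvalue and
$\liminf_{s\to\infty}f(s)/s>0$ [see Theorem \ref{ALL}].
\end{itemize}
For general $g$, the restriction on $A$ in the converse cannot be dropped, since the multiplicities of the eigenvalues
can decide the matter [see Theorem \ref{MULT}].

\smallskip
Some of the ideas have well-known sources. Reading the residual energy from the boundary behavior of the resolvent is the
approach of \cite{TOM}. The unstable examples are inspired by the Weyl-von Neumann theorem \cite[Chapter X]{KATO} and by Naimark's
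dilation theorem, and the inductive choice of vectors is borrowed from the theory of compressions \cite{BOU,MT}.
The examples should be contrasted with \cite{LT}, where trace class perturbations of a unitary operator
are shown to preserve the absolutely continuous spectrum in the class of contractions.

\section{Functional Setting and Notation}

\noindent
Scalar products are linear in the first entry. We set
$$H^1=\D(A^{\frac12}),\qquad \l u,v\r_1=\l A^{\frac12}u,A^{\frac12}v\r,\qquad \H=H^1\times H.$$
For $w\in H$, let $\mu_w=\l E_A(\cdot)w,w\r$. If $\chi:\sigma(A)\to[0,\infty]$ is a Borel function, we write
$$[w]_\chi=\int_{\sigma(A)}\chi\,\d\mu_w.$$
We agree that $0\cdot\infty=0$, and that $a/0=\infty$ and $a/\infty=0$ for $a>0$. Given a relatively open
set $U\subset\sigma(A)$, we call $H_{\rm c}(U)$ the space of all $w$ for which $\mu_w$ is supported in a compact subset
of $U$. It is dense in $E_A(U)H$. The essential spectrum $\sigma_{\rm e}(A)$ is made of the points
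$s$ such that $E_A(U)$ has infinite rank for every neighborhood $U$ of $s$; equivalently, it is $\sigma(A)$ without the
isolated eigenvalues of finite multiplicity. The Lebesgue measure of a set $K$ is $|K|$, and the expressions
``almost every'' and ``positive measure'' refer to it when applied to real variables. The letter $c$ stands for positive constants,
which may change from line to line.

A nonnegative selfadjoint operator $B$ on $H$ is {\it admissible} if the space
$$V=H^1\cap\D(\sqrt{f(A)})\cap\D(\sqrt B)$$
is dense in $H^1$. We collect the two dampings in the closed operator
$$Dv=(\sqrt{f(A)}v,\sqrt Bv)\in H\times H,$$
so that $V$ is a Hilbert space with the square norm $\|v\|^2+\|v\|_1^2+\|Dv\|^2$.

Throughout, $g:\sigma(A)\to[0,\infty]$ is continuous. The class $\B_g$ consists of the admissible $B$ satisfying $B\leq g(A)$,
in the sense that
$$[v]_g<\infty\quad\Rightarrow\quad v\in\D(\sqrt B)\quad\text{and}\quad\|\sqrt Bv\|^2\leq[v]_g.$$
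If $g$ is finite, admissibility is a consequence of this bound. If $g\equiv\infty$, every admissible operator is in $\B_g$.

\section{The Contraction Semigroup}

\noindent
Let $B$ be admissible. A pair $(u,v)\in H^1\times V$ belongs to $\D(\A_B)$ when there is $p\in H$ with
$$\l u,\varphi\r_1+\l Dv,D\varphi\r=\l p,\varphi\r,\quad\forall\varphi\in V,$$
and then $\A_B(u,v)=(v,-p)$.

\begin{theorem}
The operator $\A_B$ generates a contraction semigroup $S_B(t)$ on $\H$. Every trajectory $(u(t),v(t))=S_B(t)z_0$ satisfies
$v(t)\in\D(D)$ for almost every $t$, and
\begin{equation}
\label{energy}
\|S_B(T)z_0\|_\H^2+2\int_0^T\|Dv(t)\|^2\,\d t=\|z_0\|_\H^2.
\end{equation}
\end{theorem}

\begin{proof}
Choosing $\varphi=v$ gives $\Re\l\A_Bz,z\r_\H=-\|Dv\|^2$ for $z=(u,v)\in\D(\A_B)$.
Given $(u_1,v_1)\in\H$, the Riesz theorem provides $v\in V$ such that
$$\l v,\varphi\r+\l v,\varphi\r_1+\l Dv,D\varphi\r=\l v_1,\varphi\r-\l u_1,\varphi\r_1,\quad\forall\varphi\in V.$$
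Then $(1-\A_B)(v+u_1,v)=(u_1,v_1)$. Thus $\A_B$ is maximal dissipative, hence a generator
\cite[Section 1.4]{PAZY}. Equality \eqref{energy} holds for $z_0\in\D(\A_B)$ by differentiation, and extends to $\H$ because $D$ is closed.
\end{proof}

For $B=0$, the generator of \cite{DP} is a dissipative extension of $\A_0$, so the two coincide.
Lack of stability will be detected by means of approximate solutions.

\begin{lemma}
\label{forced}
Let $u\in C^2([0,\infty);H^1)$, with $\dot u(t)\in V$ for all $t$, and let $\ell\in L^2(\R^+)$. Suppose that, for almost every $t$,
$$|\l\ddot u,\varphi\r+\l u,\varphi\r_1+\l D\dot u,D\varphi\r|\leq\ell(t)\|D\varphi\|,\quad\forall\varphi\in V.$$
If $S_B(t)$ is stable, then $z(t)=(u(t),\dot u(t))\to0$ in $\H$.
\end{lemma}

\begin{proof}
For $z_1\in\D(\A_B)$ and $t\geq T$, set $\tilde z=(\tilde u,\tilde v)=z(t)-S_B(t-T)z_1$. Testing with $\varphi=\tilde v$, we get
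$$\frac{\d}{\d t}\|\tilde z\|_\H^2\leq2\ell\|D\tilde v\|-2\|D\tilde v\|^2\leq\frac12\ell^2.$$
By stability, $\limsup_{t\to\infty}\|z(t)\|_\H^2\leq\|z(T)-z_1\|_\H^2+\frac12\int_T^\infty\ell^2$.
Now let $z_1\to z(T)$, and then $T\to\infty$.
\end{proof}

\begin{remark}
\label{trivial}
Let $E_A(\ZZ)\neq0$, and assume either that $B=0$, or that $B\in\B_g$ with $g=0$ on $\ZZ$. Take a nonzero $w\in E_A(\ZZ)H$
with $\mu_w$ compactly supported. Then $u(t)=\cos(t\sqrt A)w$ has constant energy and satisfies $\ddot u+Au=0$ and $D\dot u=0$.
So $S_B(t)$ is not stable. This is the argument of \cite{DP}.
\end{remark}

\section{Stability}

\noindent
For $x>0$ and $\eps>0$, we introduce the function on $\sigma(A)$
$$\Phi_{x,\eps}(s)=f(s)+\frac{(s-x)^2+\eps^2}{g(s)},$$
and the value at $x$ of its convex envelope, that is,
$$\kappa(x,\eps)=\inf\big\{p\,\Phi_{x,\eps}(s_1)+(1-p)\Phi_{x,\eps}(s_2):\ ps_1+(1-p)s_2=x\big\}.$$
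The infimum is over $p\in[0,1]$ and $s_1,s_2\in\sigma(A)$ with $g(s_1),g(s_2)>0$, and $\inf\emptyset=\infty$. Our test involves the integral
$$W(x)=\int_0^1\frac{\kappa(x,\eps)}{\eps^2}\,\d\eps.$$
We define $\kappa_{\rm e}$ and $W_{\rm e}$ in the same way, with $\sigma_{\rm e}(A)$ in place of $\sigma(A)$.
Informally, $\kappa(x,1/t)$ is the least rate at which a wave of frequency $\sqrt x$ can lose energy at time $t$,
and $W(x)$ is the total loss. The main result is the following.

\begin{theorem}
\label{MAINTH}
Let $g:\sigma(A)\to[0,\infty]$ be continuous.
\begin{itemize}
\item[\rm(i)] If $E_A(\ZZ)=0$ and $W(x)=\infty$ for almost every $x>0$, then $S_B(t)$ is stable for every $B\in\B_g$.
\smallskip
\item[\rm(ii)] If $E_A(\ZZ)\neq0$, or if $W_{\rm e}<\infty$ on a set of positive measure, then $S_B(t)$ fails to be stable for some $B\in\B_g$.
\end{itemize}
In particular, when $\sigma(A)=\sigma_{\rm e}(A)$ the conditions in {\rm(i)} are necessary and sufficient.
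\end{theorem}

In the remaining statements, the spectrum of $A$ is arbitrary. We begin with upper bounds which vanish together with $f$.

\begin{theorem}
\label{OSG}
Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and vanishing exactly at zero, and let $g=\omega\circ f$. If
\begin{equation}
\label{osgood}
\int_0^1\frac{\d r}{\sqrt{r\omega(r)}}=\infty,
\end{equation}
then, for each $B\in\B_g$, the semigroup $S_B(t)$ is stable if and only if $E_A(\ZZ)=0$.
If \eqref{osgood} fails, there exist $A$, $f$ and $B\in\B_g$ such that $E_A(\ZZ)=0$ and $S_B(t)$ is not stable.
\end{theorem}

\begin{corollary}
\label{DPcor}
The semigroup $S_0(t)$ is stable if and only if $E_A(\ZZ)=0$. The same is true of the semigroup of
$\ddot u+Au+C\dot u=0$, for any selfadjoint $C$ with $c_1f(A)\leq C\leq c_2f(A)$ in the sense of forms, where $c_1,c_2>0$.
\end{corollary}

\begin{proof}
The form of $C-\frac{c_1}2f(A)$ is comparable with that of $f(A)$, hence closed. Call $B$ the associated operator, and apply
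Theorem \ref{OSG} to $\frac{c_1}2f$, with $\omega$ linear.
\end{proof}

Next come the upper bounds which do not vanish, such as $B\leq\delta$ or $B\leq\delta A$ with $\delta>0$.

\begin{theorem}
\label{BDD}
Let $0<g<\infty$ on $\sigma(A)$. Then $S_B(t)$ is stable for every $B\in\B_g$ if and only if $E_A(\ZZ)=0$ and $|\ZZ|=0$.
\end{theorem}

The ``if'' part is the counterpart, for our equation, of the Sz.-Nagy-Foias theorem recalled in the Introduction.
Finally, we remove the upper bound altogether.

\begin{theorem}
\label{ALL}
The semigroup $S_B(t)$ is stable for every admissible $B$ if and only if one of the following holds:
\begin{itemize}
\item[\rm(i)] $\ZZ=\emptyset$;
\item[\rm(ii)] $\ZZ$ is a single point, which is not an eigenvalue of $A$, and $\liminf_{s\to\infty}f(s)/s>0$.
\end{itemize}
The last condition is void when $A$ is bounded.
\end{theorem}

Theorem \ref{MAINTH} is proved in Sections \ref{SUFF} and \ref{NEC}, and the other three in Section \ref{CONS}.

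\section{Preliminary Results}

\subsection{The function $\kappa$}
By continuity of $f$ and $g$, the sets $\{\kappa<a\}$ are $\sigma$-compact, so $\kappa$ is a Borel function. It is nondecreasing in $\eps$, and
$\kappa(x,1)\leq\eps^{-2}\kappa(x,\eps)$ for $\eps\leq1$. Hence $W(x)<\infty$ as soon as the integral converges near zero.
The same holds for $\kappa_{\rm e}$. The Jensen inequality for the convex envelope gives
\begin{equation}
\label{jensen}
\kappa(x,\eps)\leq\int_{\sigma(A)}\Phi_{x,\eps}\,\d\nu
\end{equation}
for every probability measure $\nu$ on $\sigma(A)$ with barycenter $x$. Note also that
\begin{equation}
\label{shift}
|x-x'|\leq L\eps\quad\Rightarrow\quad\Phi_{x,\eps}\leq2(1+L^2)\Phi_{x',\eps}.
\end{equation}
The next lemma will allow us to adjust barycenters.

\begin{lemma}
\label{density}
Let $K\subset\R$ have positive measure. There are $\delta_0>0$ and a compact set $K'\subset K$ of positive measure with the following property.
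For all $x\in K'$, $0<\delta\leq\delta_0$ and measurable $\gamma:K\to[0,\infty]$, there exist $x^\pm\in K$ such that
$$\delta<\pm(x^\pm-x)<2\delta\qquad\text{and}\qquad\gamma(x^\pm)\leq\frac2\delta\int_{K\cap(x-2\delta,x+2\delta)}\gamma.$$
\end{lemma}

\begin{proof}
By the Lebesgue density theorem, we can choose $K'$ and $\delta_0$ so that, for these $x$ and $\delta$, both
$K\cap(x-2\delta,x-\delta)$ and $K\cap(x+\delta,x+2\delta)$ have measure at least $\delta/2$. In each set, take a point where $\gamma$
does not exceed its mean.
\end{proof}

\subsection{The residual energy}
Let $B$ be admissible. For $y\in H$, write $(u(t),v(t))=S_B(t)(0,y)$. A hat denotes the Laplace transform, evaluated at
$\lambda=\eps+\ii\xi$ with $\eps>0$. The resolvent equation says that $\hat v=\lambda\hat u\in V$ and
\begin{equation}
\label{res}
\lambda\l\hat v,\varphi\r+\lambda^{-1}\l\hat v,\varphi\r_1+\l D\hat v,D\varphi\r=\l y,\varphi\r,\quad\forall\varphi\in V.
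\end{equation}
Since $D$ is closed, $D\hat v$ is the transform of $Dv$, which is square integrable by \eqref{energy}. Thus $D\hat v$ belongs to the
Hardy space of exponent two on the right half-plane, and it has strong boundary values almost everywhere (see \cite[Chapter V]{NF}).

\begin{lemma}
\label{residual}
Assume that $E_A(\ZZ)=0$ and that $S_B(t)$ is not stable. Then there is $y\in H_{\rm c}(\sigma(A)\setminus\ZZ)$ such that, for all $\xi\neq0$ in a set of positive measure,
$$\lim_{\eps\to0}\eps\|\hat v(\eps+\ii\xi)\|^2=\rho(\xi)\in(0,\infty)\qquad\text{and}\qquad
\lim_{\eps\to0}\eps\|\hat v(\eps+\ii\xi)\|_1^2=\xi^2\rho(\xi).$$
\end{lemma}

\begin{proof}
The data with decaying trajectories form a closed invariant subspace of $\H$. Suppose that it contains $\{0\}\times H$. Then it contains
$(1-\A_B)^{-1}(0,y)=(\hat v(1),\hat v(1))$, and so $(\hat v(1),0)$, for all $y\in H$. By \eqref{res}, no nonzero vector is orthogonal in $V$
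to all the $\hat v(1)$. These vectors are therefore dense in $H^1$, and $S_B(t)$ is stable, a contradiction.
As $H_{\rm c}(\sigma(A)\setminus\ZZ)$ is dense in $H$, it contains some $y$ for which
$$\mathcal E=\lim_{t\to\infty}\|S_B(t)(0,y)\|_\H^2>0.$$
For this $y$, the function
$$m(\lambda)=\l\hat v(\lambda),y\r=\l\sqrt{f(A)}\hat v(\lambda),f(A)^{-\frac12}y\r$$
is in the Hardy space as well. Equation \eqref{res} with $\varphi=\hat v$ gives
\begin{align*}
\eps\big(\|\hat v\|^2+|\lambda|^{-2}\|\hat v\|_1^2\big)&=\Re m-\|D\hat v\|^2,\\
\xi\big(\|\hat v\|^2-|\lambda|^{-2}\|\hat v\|_1^2\big)&=-\Im m.
\end{align*}
Hence the two limits in the statement hold for almost every $\xi$, with
$$2\rho(\xi)=\Re m(\ii\xi)-\|D\hat v(\ii\xi)\|^2\geq0.$$
Since $\Re m\geq0$, the Poisson formula and monotone convergence yield
$$\int_\R\Re m(\ii\xi)\,\d\xi=\lim_{r\to\infty}\int_\R\frac{r^2\,\Re m(\ii\xi)}{r^2+\xi^2}\,\d\xi=\lim_{r\to\infty}\pi r\,m(r)=\pi\|y\|^2.$$
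By the Plancherel theorem and \eqref{energy}, $\int_\R\|D\hat v(\ii\xi)\|^2\,\d\xi=\pi(\|y\|^2-\mathcal E)$.
Therefore $\int_\R\rho=\pi\mathcal E/2>0$.
\end{proof}

\subsection{A pointwise equation}
\label{POINT}
By the spectral theorem, we may take $H=L^2(X)$ for a $\sigma$-finite measure space $X$, with $A$ the multiplication by a function
$s:X\to\sigma(A)$. We write $f$ and $g$ for $f(s)$ and $g(s)$. If $B\in\B_g$, there is a contraction $G$ on $H$ with
$\sqrt B\varphi=G(\sqrt g\,\varphi)$ whenever $[\varphi]_g<\infty$. Set
$$h(t)=G^*\sqrt Bv(t),\qquad\text{so that}\qquad h\in L^2(\R^+\times X).$$
Testing \eqref{res} with the functions that vanish outside $\{s\leq n,\,g\leq n\}$, for every $n$, we obtain
\begin{equation}
\label{point}
q_\lambda\hat v(\lambda)=y-\sqrt g\,\hat h(\lambda)\quad\text{on }\{g<\infty\},\qquad\text{where}\quad q_\lambda=\lambda+\frac s\lambda+f.
\end{equation}
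Let $\xi$ range over a subset $\Xi$ of a compact interval not containing zero, and let $\eps\leq1$. Observe that
$\Re q_\lambda\geq\eps+f$ and $\Im q_\lambda=\xi(\xi^2+\eps^2-s)/|\lambda|^2$. Consequently, the function
$$\beta=\sqrt{(s-\xi^2)^2+\eps^2}$$
satisfies, uniformly in $s$,
\begin{equation}
\label{beta}
\beta\leq c|q_\lambda|\qquad\text{and}\qquad\int_\Xi\frac{\d\xi}{\beta^2}\leq\frac c\eps.
\end{equation}

\section{Proof of Theorem \ref{MAINTH} (Sufficiency)}
\label{SUFF}

\noindent
Let $E_A(\ZZ)=0$, and let $B\in\B_g$ be such that $S_B(t)$ is not stable. We have to show that $W<\infty$ on a set of positive measure.
Take $y$ from Lemma \ref{residual}, and set
$$\lambda=\eps+\ii\xi,\qquad\lambda'=2\eps+\ii\xi,\qquad w_1=\hat v(\lambda)-\hat v(\lambda').$$
For $\xi$ as in the lemma, $\sqrt\eps\|\hat v(\lambda)\|$ and $\sqrt\eps\|\hat v(\lambda')\|$ tend to the distinct limits
$\sqrt{\rho(\xi)}$ and $\sqrt{\rho(\xi)/2}$. We can thus find $\eps_0\in(0,\frac12]$ and a set $\Xi$ of positive measure, lying in
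a compact interval not containing zero, such that
\begin{equation}
\label{size}
\|\hat v(\lambda)\|_1+\|\hat v(\lambda')\|_1\leq\frac c{\sqrt\eps}\qquad\text{and}\qquad\|w_1\|\geq\frac1{c\sqrt\eps}
\end{equation}
for all $\xi\in\Xi$ and $\eps\leq\eps_0$. From now on, $\xi$ and $\eps$ stay in this range.

\medskip
\noindent
{\sc Step 1: the barycenter.} In \eqref{res} at $\lambda$ and at $\lambda'$, replace the spectral parameter by $\ii\xi$ in the two coefficients.
By \eqref{size}, the error is at most $c\sqrt\eps\|\varphi\|_1$. Subtracting the two equations, we get
$$\big|\ii\xi\l w_1,\varphi\r+(\ii\xi)^{-1}\l w_1,\varphi\r_1+\l Dw_1,D\varphi\r\big|\leq c\sqrt\eps\|\varphi\|_1.$$
The imaginary part for $\varphi=w_1$ gives $\big|\|w_1\|_1^2-\xi^2\|w_1\|^2\big|\leq c$. Now define
$$w_0=\Big(\frac1{q_\lambda}-\frac1{q_{\lambda'}}\Big)y,\qquad w=w_1-w_0.$$
Since $s$ is bounded away from zero,
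\begin{equation}
\label{qq}
|q_\lambda-q_{\lambda'}|=\eps\Big|1-\frac s{\lambda\lambda'}\Big|\leq c\,\eps s.
\end{equation}
Where $y\neq0$, the functions $s$, $f$ and $1/f$ are bounded, and $|q_\lambda|,|q_{\lambda'}|\geq f$. Hence
\begin{equation}
\label{wzero}
\|w_0\|_1^2+[w_0]_f\leq c\,\eps^2.
\end{equation}
After reducing $\eps_0$, we conclude that
\begin{equation}
\label{bary}
\|w\|^2\geq\frac1{c\,\eps}\qquad\text{and}\qquad\big|\|w\|_1^2-\xi^2\|w\|^2\big|\leq c.
\end{equation}

\medskip
\noindent
{\sc Step 2: a square function estimate.} We claim that
\begin{equation}
\label{square}
\int_0^{\eps_0}\int_\Xi[w]_{\Phi_{\xi^2,\eps}}\,\d\xi\,\frac{\d\eps}\eps<\infty.
\end{equation}
For any square integrable function $F$ on $\R^+$ with values in a Hilbert space, the Plancherel theorem gives
\begin{equation}
\label{LP}
\int_0^\infty\int_\R\|\hat F(\lambda)-\hat F(\lambda')\|^2\,\d\xi\,\frac{\d\eps}\eps
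=2\pi\int_0^\infty(\e^{-r}-\e^{-2r})^2\,\frac{\d r}r\int_0^\infty\|F(t)\|^2\,\d t<\infty.
\end{equation}
Applied to $F=\sqrt{f(A)}v$, together with \eqref{wzero}, this controls the contribution of $[w]_f$ to \eqref{square}.
We are left with $\int_X\beta^2|w|^2/g$. By \eqref{point}, on $\{g<\infty\}$ we have
$$w=-\sqrt g\,\bigg[\frac{\hat h(\lambda)-\hat h(\lambda')}{q_\lambda}+\Big(\frac1{q_\lambda}-\frac1{q_{\lambda'}}\Big)\hat h(\lambda')\bigg].$$
In particular, $w=0$ where $g=0$. The set $\{g=\infty\}$ does not contribute either. From \eqref{beta} and \eqref{qq} we infer that, pointwise on $X$,
$$\frac{\beta^2|w|^2}g\leq c|\hat h(\lambda)-\hat h(\lambda')|^2+c\,\frac{\eps^2s^2}{\beta^2}\,h_*(\eps)^2,
\qquad h_*(\eps)=\int_0^\infty\e^{-\eps t}|h(t)|\,\d t.$$
The first term is handled by \eqref{LP}. As for the second, $s^2\leq2\beta^2+c$, so that
$\int_\Xi\eps^2s^2\beta^{-2}\,\d\xi\leq c\,\eps$ by \eqref{beta}. Its contribution to \eqref{square} is then at most
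$$c\int_X\int_0^\infty h_*(\eps)^2\,\d\eps\leq c\,\pi\int_X\int_0^\infty|h(t)|^2\,\d t<\infty,$$
because the Laplace transform is bounded on $L^2(\R^+)$, with norm $\sqrt\pi$. This proves the claim.

\medskip
\noindent
{\sc Step 3: conclusion.} Let $K=\{\xi^2:\xi\in\Xi\}$. For $x=\xi^2\in K$, set
$$\nu_{x,\eps}=\frac{\mu_w}{\|w\|^2},\qquad\gamma(x,\eps)=\int_{\sigma(A)}\Phi_{x,\eps}\,\d\nu_{x,\eps}.$$
By \eqref{bary}, the barycenter of the probability measure $\nu_{x,\eps}$ is within $L\eps$ of $x$, for some fixed $L>0$. By \eqref{bary} and \eqref{square},
$$\int_0^{\eps_0}\int_K\frac{\gamma(x,\eps)}{\eps^2}\,\d x\,\d\eps<\infty.$$
Let $K'$ and $\delta_0$ be given by Lemma \ref{density}. For $x\in K'$ and $\eps\leq\min\{\eps_0,\delta_0/L\}$, take the points $x^\pm$
corresponding to $\delta=L\eps$ and $\gamma(\cdot,\eps)$. The barycenters of $\nu_{x^\pm,\eps}$ lie on opposite sides of $x$, so a convex
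combination of these two measures has barycenter $x$. Then \eqref{jensen} and \eqref{shift} give
$$\kappa(x,\eps)\leq\frac c\eps\int_{K\cap(x-2L\eps,x+2L\eps)}\gamma(x',\eps)\,\d x'.$$
Integrating, $\int_{K'}\kappa(x,\eps)\,\d x\leq c\int_K\gamma(x,\eps)\,\d x$. It follows that $W(x)<\infty$ for almost every $x\in K'$.
\qed

\section{Proof of Theorem \ref{MAINTH} (Necessity)}
\label{NEC}

\noindent
The plan is to find a subspace of $H$ on which the compression of $A$ is absolutely continuous, and a damping $B$ which vanishes on it and
keeps a wave close to it. The first ingredient represents multiplication by $x$ as a compression of a diagonal operator, in a localized way.
The dyadic subintervals of an interval $I_0$ are $I_0$ itself and those obtained from it by repeated bisection.

\begin{lemma}
\label{frame}
Let $I_0$ be a bounded interval. There are countably many functions $\psi_j\in L^2(I_0)$, numbers $x_j\in\R$ and dyadic subintervals $I_j$ such that:
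\begin{itemize}
\item[\rm(a)] $\psi_j$ vanishes outside $I_j$, and $|x_j-x|\leq13|I_j|$ for all $x\in I_j$;
\item[\rm(b)] $\sum_{j:\,I_j=I}\|\psi_j\|^2\leq7$ for every dyadic subinterval $I$;
\item[\rm(c)] for all $\phi,\phi'\in L^2(I_0)$,
$$\sum_j\l\phi,\psi_j\r\l\psi_j,\phi'\r=\l\phi,\phi'\r,\qquad\sum_jx_j\l\phi,\psi_j\r\l\psi_j,\phi'\r=\l x\phi,\phi'\r.$$
\end{itemize}
\end{lemma}

\begin{proof}
By an affine change of variable, let $I_0=[0,1]$. Call $\mathcal P_n$ the family of dyadic subintervals of length $2^{-n}$, and $P_n$ the orthogonal
projection onto the functions that are constant on each of them. The projections
$$\Delta_0=P_1,\qquad\Delta_m=P_{m+1}-P_m\quad(m\geq1)$$
are mutually orthogonal and sum to the identity. If $I\in\mathcal P_n$ and $n\leq m$, then $\Delta_m$ commutes with the multiplication $1_I$ by the indicator function of $I$,
and $1_I\Delta_m$ has rank at most $2^{m-n+1}$. Let $Q$ and $Q_n$ be the multiplications by $x$ and by $P_nx$, respectively. Then
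$\|Q-Q_n\|\leq2^{-n-1}$, and $Q_n$ commutes with $\Delta_m$ for $m\geq n$. In particular,
$$\|\Delta_nQ\Delta_m\|=\|\Delta_n(Q-Q_m)\Delta_m\|\leq2^{-m-1},\qquad n<m.$$
For $0\leq n\leq m$, consider the weights
$$\theta_{nm}=\frac{2^{-3(m-n)/2}}{\sum_{k=0}^m2^{-3k/2}},$$
whose denominators lie in $[1,2]$, and define
$$T_n=\sum_{m\geq n}\theta_{nm}\Delta_m,\qquad
Y_n=\sum_{m\geq n}\theta_{nm}\Delta_mQ\Delta_m+\sum_{m>n}(\Delta_nQ\Delta_m+\Delta_mQ\Delta_n).$$
Both operators commute with $1_I$ for $I\in\mathcal P_n$. Since $\sum_{n\leq m}\theta_{nm}=1$, we have $\sum_nT_n=1$ and $\sum_nY_n=Q$ in the weak sense.

Given $\phi$, put $\tau=\l T_n\phi,\phi\r$. Then $\|\Delta_m\phi\|^2\leq2\cdot2^{3(m-n)/2}\tau$ for $m\geq n$, whence
$$|\l(Y_n-Q_nT_n)\phi,\phi\r|\leq2^{-n-1}\tau+\sum_{m>n}2^{-m}\|\Delta_n\phi\|\|\Delta_m\phi\|
\leq2^{-n}\tau\Big(\frac12+2\sum_{k\geq1}2^{-k/4}\Big)\leq12\cdot2^{-n}\tau.$$
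Therefore, for $I\in\mathcal P_n$, the two operators
$$T_I^\pm=\frac12\,1_I\Big(T_n\pm\frac{2^n}{12}(Y_n-Q_nT_n)\Big)$$
are nonnegative. If $x_I^\pm$ is the midpoint of $I$ shifted by $\pm12|I|$, they satisfy
$$T_I^++T_I^-=1_IT_n,\qquad x_I^+T_I^++x_I^-T_I^-=1_IY_n.$$
Moreover, the trace of $1_IT_n$ is at most $\sum_{k\geq0}2^{-3k/2}2^{k+1}\leq7$. Diagonalize each $T_I^\pm$ as a sum of
operators $\l\cdot,\psi_j\r\psi_j$, and set $I_j=I$ and $x_j=x_I^\pm$ for the indices involved. Properties (a)-(c) follow.
\end{proof}

The construction is carried out in a form which will be needed again for Theorem \ref{ALL}.

\begin{proposition}
\label{unstable}
Let $K\subset\R^+$ be a compact set of positive measure. Let $k:K\times(0,1]\to[0,\infty]$ be measurable and nondecreasing in the second variable, with
$$\int_K\int_0^1\frac{k(x,\eps)}{\eps^2}\,\d\eps\,\d x<\infty.$$
Assume that for all $(x,\eps)$ with $k(x,\eps)<\infty$, all $\eta>0$ and all finite sets $F\subset H$, there is a unit vector
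$e\in H_{\rm c}(\{g>0\})$ such that
\begin{equation}
\label{P}
e\perp F,\qquad\big|\|e\|_1^2-x\big|\leq\eta,\qquad[e]_{\Phi_{x,\eps}}\leq k(x,\eps)+\eta.
\end{equation}
Then $S_B(t)$ is not stable for some $B\in\B_g$.
\end{proposition}

\begin{proof}
Take $K'$ and $\delta_0$ from Lemma \ref{density}. Shrinking $K'$, we may suppose that it lies in an interval $I_0$ with
$|I_0|\leq\min\{1/2,\delta_0/13\}$. Apply Lemma \ref{frame}, discard the indices for which $I_j$ does not meet $K'$, and label the others
$j=1,2,\ldots$ Property (c) remains true on $L^2(K')$. We also fix a sequence $y_i\in H_{\rm c}(\sigma(A))$ which is dense in $H^1$.

\medskip
\noindent
{\sc Step 1: choice of the modes.} For a dyadic subinterval $I$, let $\tilde I$ be its neighborhood of radius $26|I|$, and put
$$k_I=\frac1{|I|}\int_{K\cap\tilde I}k(x,|I|)\,\d x.$$
The sets $\tilde I$ of any given length have uniformly bounded overlap, and $k(x,\eps)/\eps\leq2\int_\eps^{2\eps}k(x,r)r^{-2}\,\d r$. Hence $\sum_Ik_I<\infty$.
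Lemma \ref{density}, used at a point of $I_j\cap K'$ with $\delta=13|I_j|$, provides $x_j^\pm\in K$ with
$$x_j^-<x_j<x_j^+,\qquad|x_j^\pm-x_j|\leq39|I_j|,\qquad k(x_j^\pm,|I_j|)\leq k_{I_j}.$$
By \eqref{P}, we can choose recursively unit vectors $e_1^-,e_1^+,e_2^-,e_2^+,\ldots$ in $H_{\rm c}(\{g>0\})$ such that
$$\|e_j^-\|_1^2<x_j<\|e_j^+\|_1^2,\qquad[e_j^\pm]_{\Phi_{x_j^\pm,|I_j|}}\leq k_{I_j}+2^{-j}.$$
We require $e_j^\pm$ to be orthogonal to $y_i$ and $Ay_i$ for $i\leq j$, and to $\chi(A)e$ for each previously chosen vector $e$ and each
\begin{equation}
\label{chi}
\chi\in\{1,\ s,\ f,\ 1/g,\ s/g,\ s^2/g\}.
\end{equation}
Set $e_j=\sqrt{p_j}\,e_j^-+\sqrt{1-p_j}\,e_j^+$, with $p_j\in(0,1)$ determined by $\|e_j\|_1^2=x_j$.
Then $\|e_j\|=1$, and $\l\chi(A)e_j,e_n\r=0$ for $j\neq n$ and $\chi$ as in \eqref{chi}. Each $\Phi_{x,\eps}$ is a linear combination of these
functions, so \eqref{shift} and (b) yield
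\begin{equation}
\label{cost}
\sum_j\|\psi_j\|^2[e_j]_{\Phi_{x_j,|I_j|}}\leq c\sum_j\|\psi_j\|^2\big(k_{I_j}+2^{-j}\big)<\infty.
\end{equation}

\medskip
\noindent
{\sc Step 2: an approximate solution.} By (c), the formula
$$J\phi=\sum_j\l\phi,\psi_j\r e_j$$
defines an isometry from $L^2(K')$ onto a subspace $M$ of $H$. The $e_j$ are orthogonal and bounded in $H^1$, so the series converges in $H^1$
and $J$ is bounded into $H^1$. Let
$$\phi_t(x)=\e^{\ii t\sqrt x}\quad(x\in K'),\qquad u(t)=J\phi_t=\sum_ja_j(t)e_j.$$
Then $u\in C^2([0,\infty);H^1)$ and $\|u(t)\|^2=|K'|$ for all $t$. Define
$$b_j=\ddot a_j+x_ja_j=\l(x_j-x)\phi_t,\psi_j\r.$$
The Plancherel theorem in the variable $\sqrt x$, together with (a), gives
\begin{equation}
\label{coeff}
\int_0^\infty\big(|a_j|^2+|\dot a_j|^2+|I_j|^{-2}|b_j|^2\big)\,\d t\leq c\|\psi_j\|^2.
\end{equation}
Also, $|\dot a_j(t)|\leq c\|\psi_j\|$. By \eqref{cost}, the function $[\dot u(t)]_f=\sum_j|\dot a_j(t)|^2[e_j]_f$ is thus finite for all $t$, and integrable.

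Consider now the vectors
$$r_n(t)=\sum_{j\leq n}a_j(t)(A-x_j)e_j+\sum_jb_j(t)e_j\in H.$$
For every $\varphi\in H^1$, we have
\begin{equation}
\label{remainder}
\l\ddot u,\varphi\r+\l u,\varphi\r_1=\lim_{n\to\infty}\l r_n,\varphi\r.
\end{equation}
The key point is that $r_n\perp M$. Indeed, $(A-x_j)e_j$ is orthogonal to all of $e_1,e_2,\ldots$, while by (c)
$$\Big\l\sum_jb_je_j,J\phi\Big\r=\sum_jx_j\l\phi_t,\psi_j\r\l\psi_j,\phi\r-\sum_j\l x\phi_t,\psi_j\r\l\psi_j,\phi\r=0.$$
Moreover, the orthogonality relations and the Fatou lemma give
$$\sup_n\,[r_n]_{1/g}\leq2\sum_j|a_j|^2[e_j]_{(s-x_j)^2/g}+2\sum_j|b_j|^2[e_j]_{1/g}.$$
The right-hand side is integrable in time, by \eqref{cost} and \eqref{coeff}. Finally, only the indices $j<i$ contribute to $\l r_n,y_i\r$.
Hence $\sup_n|\l r_n,y_i\r|\in L^2(\R^+)$ for each $i$. We can then choose numbers $\delta_i>0$ so small that, setting
$$N(r)^2=[r]_{1/g}+\sum_i\delta_i|\l r,y_i\r|^2,$$
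the function $\ell(t)=\sup_nN(r_n(t))$ belongs to $L^2(\R^+)$.

\medskip
\noindent
{\sc Step 3: the damping.} The space $\mathcal N=\{r\in M^\perp:N(r)<\infty\}$, normed by $N$, is a pre-Hilbert space. Its bounded antilinear
functionals form a Hilbert space $\mathcal N^*$. Let $\Gamma v=\l v,\cdot\,\r$, with domain the set of all $v\in H$ for which this functional is in $\mathcal N^*$.
The operator $\Gamma$ is closed from $H$ to $\mathcal N^*$, and its domain contains each $y_i$. Hence $B=\Gamma^*\Gamma$ is nonnegative selfadjoint and admissible, and
$$\|\sqrt Bv\|=\sup\big\{|\l v,r\r|:\,r\in\mathcal N,\ N(r)\leq1\big\}.$$
When $[v]_g$ and $[r]_{1/g}$ are finite, $|\l v,r\r|^2\leq[v]_g[r]_{1/g}$. This shows that $B\in\B_g$. Besides, $\sqrt B$ vanishes on $M$, so that $\dot u(t)\in V$.
By \eqref{remainder}, for almost every $t$ and all $\varphi\in V$,
$$|\l\ddot u,\varphi\r+\l u,\varphi\r_1+\l D\dot u,D\varphi\r|\leq\ell\,\|\sqrt B\varphi\|+[\dot u]_f^{1/2}\|\sqrt{f(A)}\varphi\|
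\leq\big(\ell+[\dot u]_f^{1/2}\big)\|D\varphi\|.$$
Since $u(t)$ does not tend to zero, Lemma \ref{forced} tells that $S_B(t)$ is not stable.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{MAINTH}]
If $E_A(\ZZ)\neq0$, take $B=0$ and use Remark \ref{trivial}. Otherwise, choose a compact set $K$ of positive measure on which $W_{\rm e}$ is bounded.
We check \eqref{P} for $k=\kappa_{\rm e}$. Let $s_1,s_2,p$ nearly realize the infimum in $\kappa_{\rm e}(x,\eps)$. Suppose that $s_1\neq s_2$, and take small disjoint
open neighborhoods $U_i\subset\{g>0\}$ of $s_i$ in $\sigma(A)$. Since $s_i\in\sigma_{\rm e}(A)$, the space $H_{\rm c}(U_i)$ is infinite dimensional, and contains
a unit vector $e^i\perp F$. By continuity, $e=\sqrt p\,e^1+\sqrt{1-p}\,e^2$ fulfills \eqref{P} when the neighborhoods are small enough.
If $s_1=s_2$, take $e=e^1$. Proposition \ref{unstable} completes the proof.
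\end{proof}

\section{Proofs of Theorems \ref{OSG}, \ref{BDD} and \ref{ALL}}
\label{CONS}

\noindent
Let $K_*\subset[1,2]$ be the Smith-Volterra-Cantor set: at step $n\geq1$, an open interval of length $4^{-n}$ is removed from the middle of each of the
$2^{n-1}$ remaining intervals. It is compact and nowhere dense, with $|K_*|=1/2$.

\begin{proof}[Proof of Theorem \ref{OSG}]
The map $r\mapsto\sqrt{r\omega(r)}$ is an increasing homeomorphism of $[0,\infty)$. Let $R$ be its inverse, so that $\eps^2/\omega(R(\eps))=R(\eps)$. By the Fubini theorem,
$$\int_0^1\frac{R(\eps)}{\eps^2}\,\d\eps=\int_0^{R(1)}\Big(\frac1{\sqrt{r\omega(r)}}-1\Big)\d r,$$
and this is infinite exactly when \eqref{osgood} holds. At every $s$, either $f(s)\geq R(\eps)$ or $\eps^2/g(s)\geq R(\eps)$.
Hence $\kappa(x,\eps)\geq R(\eps)$, and \eqref{osgood} implies $W\equiv\infty$. The first assertion follows from Theorem \ref{MAINTH} and Remark \ref{trivial}.

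Suppose now that \eqref{osgood} fails. Let $A$ be the multiplication by $s$ on $L^2([1,2]\setminus K_*)$, and let
$$f(s)=R\big(\sqrt{{\rm dist}(s,K_*)}\big).$$
Then $\sigma(A)=\sigma_{\rm e}(A)=[1,2]$, $\ZZ=K_*$ and $E_A(\ZZ)=0$. Fix $x\in K_*\cap(1,2)$. For large $n$, the interval containing $x$ after step $n$
has length at most $2^{-n}$, and is flanked by two removed intervals of length at least $4^{-n}$. If $2^{-n-2}<\eps\leq2^{-n-1}$, these contain points
$s_1<x<s_2$ with ${\rm dist}(s_i,K_*)=\eps^2$ and $|s_i-x|\leq5\eps$. Since $f(s_i)=R(\eps)$, we get $\kappa_{\rm e}(x,\eps)\leq27R(\eps)$.
So $W_{\rm e}(x)<\infty$, and Theorem \ref{MAINTH} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BDD}]
A probability measure on $\sigma(A)$ with barycenter $x$ gives mass at least $1/2$ to the compact set $\sigma(A)\cap[0,2x]$. If $x\notin\ZZ$, the continuous function
$f(s)+(s-x)^2/g(s)$ is positive on this set. Thus $\inf_\eps\kappa(x,\eps)>0$ and $W(x)=\infty$. Sufficiency follows from Theorem \ref{MAINTH}.

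Conversely, the condition $E_A(\ZZ)=0$ is necessary. If it holds, no $x\in\ZZ$ is an eigenvalue, so that $x\in\sigma_{\rm e}(A)$ and
$\kappa_{\rm e}(x,\eps)\leq\eps^2/g(x)$. Hence $W_{\rm e}<\infty$ on $\ZZ$, and Theorem \ref{MAINTH} shows that $|\ZZ|=0$ is necessary too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ALL}]
Here $g\equiv\infty$, so $\Phi_{x,\eps}=f$ and $\kappa=\kappa(x)$ does not depend on $\eps$. In case (i), $\kappa>0$ everywhere, by the argument of the previous proof.
In case (ii), with $\ZZ=\{z\}$, for every $\eta>0$ there is $C_\eta$ such that $|s-z|\leq\eta+C_\eta f(s)$ on $\sigma(A)$. Taking convex combinations,
$|x-z|\leq\eta+C_\eta\kappa(x)$, which forces $\kappa(x)>0$ for $x\neq z$. In both cases $E_A(\ZZ)=0$ and $W=\infty$ almost everywhere.

For the converse, let (i) and (ii) fail. We may assume $E_A(\ZZ)=0$, so that $\ZZ\subset\sigma_{\rm e}(A)$. If $\ZZ$ contains two points, then $W_{\rm e}=0$ between them,
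and we are done. There remains the case where $\ZZ=\{z\}$, $A$ is unbounded and $\liminf_{s\to\infty}f(s)/s=0$. We verify \eqref{P} with $K=[z+1,z+2]$ and $k=0$.
For $\eta>0$, consider the disjoint relatively open subsets of $\sigma(A)$
$$U_1=\{s<z+1:\,f(s)<\eta\},\qquad U_2=\{s>z+2:\,f(s)<\eta s\}.$$
The first contains $z$ and the second is unbounded. So each $H_{\rm c}(U_i)$ is infinite dimensional, and contains a unit vector $e^i\perp F$. Given $x\in K$, choose $p$ such that
$e=\sqrt p\,e^1+\sqrt{1-p}\,e^2$ satisfies $\|e\|_1^2=x$. Then
$$[e]_f\leq\eta+(1-p)\eta\|e^2\|_1^2\leq\eta(1+x).$$
As $\eta$ is arbitrary, Proposition \ref{unstable} applies.
\end{proof}

\section{The Role of the Multiplicity}

\noindent
The conditions in Theorem \ref{MAINTH}(i) only involve $f$, $g$, the set $\sigma(A)$ and the null sets of $E_A$. No criterion based on these data
alone can be exact for all $A$ and $g$.

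\begin{theorem}
\label{MULT}
There exist $A$, $f$ and $g$ such that $S_B(t)$ is stable for every $B\in\B_g$, whereas this is false when $A$ is replaced by $A\oplus A\oplus\cdots$.
\end{theorem}

The proof relies on a second sufficient condition, which counts the modes.

\begin{lemma}
\label{count}
Let $n(\eps)$ be the rank of $E_A(\{f<\eps<g\})$. If $E_A(\ZZ)=0$ and $\liminf_{\eps\to0}\eps\,n(\eps)=0$, then $S_B(t)$ is stable for every $B\in\B_g$.
\end{lemma}

\begin{proof}
Let $y\in H_{\rm c}(\sigma(A)\setminus\ZZ)$, and let $\Xi$ be a compact interval not containing zero. By Lemma \ref{residual} and the Fatou lemma, it suffices to show that
$$\liminf_{\eps\to0}\,\eps\int_\Xi\int_X|\hat v(\eps+\ii\xi)|^2\,\d\xi=0,$$
in the notation of Subsection \ref{POINT}. We split $X$ into three parts.

By the Plancherel theorem, the set $\{f\geq\eps\}$ contributes at most $2\pi\int_0^\infty\int_X\min\{\eps,f\}|v|^2\,\d t$. This tends to zero by \eqref{energy} and dominated convergence.

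On $\{f<\eps,\,g\leq\eps\}$, we have $y=0$ for small $\eps$. Since $2\eps|\hat h(\lambda)|^2\leq\int_0^\infty|h|^2\,\d t$, we learn from \eqref{point} and \eqref{beta}
that the contribution is at most $c\int_{\{0<g\leq\eps\}}\int_0^\infty|h|^2\,\d t$, which tends to zero as well.

Lastly, let $e\in H$ be a unit vector, and $v_e$ the second component of $S_B(t)(0,e)$. Test \eqref{res} with $\hat v_e(\bar\lambda)$, and the
equation of $\hat v_e(\bar\lambda)$ with $\hat v(\lambda)$. Comparing the results, we get
$$\l\hat v(\lambda),e\r=\l y,\hat v_e(\bar\lambda)\r=\l f(A)^{-\frac12}y,\sqrt{f(A)}\hat v_e(\bar\lambda)\r.$$
By \eqref{energy}, $\int_\R|\l\hat v(\lambda),e\r|^2\,\d\xi\leq\pi\|f(A)^{-\frac12}y\|^2$. Summing over an orthonormal basis, the set $\{f<\eps<g\}$ contributes at most $c\,\eps\,n(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MULT}]
For $n\geq1$, let $\gamma_n=2^{-4^n}$, so that $\gamma_{n+1}=\gamma_n^4$. Divide $[1,2]$ into intervals of length $\gamma_n^3$, and keep those at distance at most $\gamma_n^3$ from $K_*$.
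Form a set $\Sigma_n$ by picking a point outside $K_*$ in each of them, the sets $\Sigma_n$ being pairwise disjoint. Let $A$ be the multiplication by $s$ on $\ell^2(\bigcup_n\Sigma_n)$.
Then $\sigma(A)=K_*\cup\bigcup_n\Sigma_n$ and $E_A(K_*)=0$. Define the continuous functions
$$f=\gamma_n^5,\quad g=\gamma_n\quad\text{on }\Sigma_n,\qquad f=g=0\quad\text{on }K_*.$$
At most $\sum_{k\leq n}\gamma_k^{-3}\leq2\gamma_n^{-3}$ eigenvalues satisfy $g>\gamma_{n+1}$, and $\gamma_{n+1}\gamma_n^{-3}\to0$. So Lemma \ref{count} applies to $A$.

On the other hand, let $x\in K_*\cap(1,2)$. For large $n$, there are points of $\Sigma_n$ on both sides of $x$, at distance at most $2\gamma_n^3$. Hence
$\kappa(x,\eps)\leq5\gamma_n^5+\eps^2/\gamma_n$, and
$$\int_{\gamma_n^{9/2}}^{\gamma_{n-1}^{9/2}}\frac{\kappa(x,\eps)}{\eps^2}\,\d\eps\leq5\gamma_n^{1/2}+\gamma_n^{1/8}.$$
It follows that $W(x)<\infty$. For the operator $A\oplus A\oplus\cdots$ the function $W$ is unchanged and equals $W_{\rm e}$, so Theorem \ref{MAINTH}(ii) applies.
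\end{proof}

\section{Applications}

\subsection{Klein-Gordon equations}
Let $H=L^2(\R^n)$ and $A=1-\Delta$. Equation \eqref{MAIN} becomes
\begin{equation}
\label{KG}
\partial_{tt}u-\Delta u+u+f(1-\Delta)\partial_tu+B\partial_tu=0.
\end{equation}
In this case $\sigma(A)=[1,\infty)$, and $E_A$ has the same null sets as the Lebesgue measure.

\begin{theorem}
The following statements hold for \eqref{KG}.
\begin{itemize}
\item[\rm(i)] The semigroup $S_0(t)$ is stable if and only if $|\ZZ|=0$.
\smallskip
\item[\rm(ii)] Let $B$ be the Friedrichs extension of $v\mapsto av-{\rm div}(b\nabla v)$, where $a\in L^\infty(\R^n)$ and $b\in W^{1,\infty}(\R^n)$ are nonnegative.
If $|\ZZ|=0$, then $S_B(t)$ is stable.
\smallskip
\item[\rm(iii)] Let $f(1-\Delta)=(-\Delta)^\vartheta$, with $\vartheta>0$. Then $S_B(t)$ is stable for every admissible $B$ if and only if $\vartheta\geq1$.
\end{itemize}
\end{theorem}

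The three items come from Corollary \ref{DPcor}, Theorem \ref{BDD} with $g(s)=cs$, and Theorem \ref{ALL} with $\ZZ=\{1\}$, respectively.
For the Kelvin-Voigt damping $\vartheta=1$, with $B=0$ and $n=1$, stability and optimal rates are proved in \cite{DPS}.

\subsection{Oscillators with dense frequencies}
Let $A$ be diagonal on $\ell^2$, with eigenvalues the rational numbers in $[1,2]$. Choose a compact set $\ZZ\subset[1,2]$ of positive measure which contains no rational number,
and let $f(s)={\rm dist}(s,\ZZ)$. The semigroup $S_0(t)$ is stable by Corollary \ref{DPcor}. Yet, by Theorem \ref{BDD}, for every $\delta>0$ there is an
operator $0\leq B\leq\delta$ whose addition produces solutions that do not decay.

\section{Further Developments}

\noindent
Two questions are not settled here.

\medskip
\noindent
{\bf I.} When $A$ has isolated eigenvalues of finite multiplicity and $g$ is not covered by Theorems \ref{OSG}, \ref{BDD} and \ref{ALL}, the two parts of Theorem \ref{MAINTH}
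need not be complementary. By Theorem \ref{MULT}, an exact criterion in this generality has to count the eigenvalues, as Lemma \ref{count} does. We have not found one.

\medskip
\noindent
{\bf II.} The destabilizing operators of Section \ref{NEC} are built by an abstract procedure. It would be interesting to know whether the same loss of stability
can be caused by a local damping $a(\boldsymbol x)\partial_tu$, for a differential operator $A$ with singular spectrum.

\begin{thebibliography}{99}

\bibitem{AB}
W. Arendt and C.J.K. Batty, {\it Tauberian theorems and stability of one-parameter semigroups},
Trans. Amer. Math. Soc. {\bf 306} (1988), 837--852.

\bibitem{BOU}
J.-C. Bourin, {\it Compressions and pinchings}, J. Operator Theory {\bf 50} (2003), 211--220.

\bibitem{CNV}
M. Callewaert, L. Neyt and J. Vindas, {\it Spectral characterizations of stable operator semigroups}, arXiv:2606.15926.

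\bibitem{CR}
G. Chen and D.L. Russell, {\it A mathematical model for linear elastic systems with structural damping},
Quart. Appl. Math. {\bf 39} (1982), 433--454.

\bibitem{CPSST}
R. Chill, L. Paunonen, D. Seifert, R. Stahn and Yu. Tomilov, {\it Nonuniform stability of damped contraction semigroups},
Anal. PDE {\bf 16} (2023), 1089--1132.

\bibitem{DP}
F. Dell'Oro and V. Pata, {\it Second order linear evolution equations with general dissipation},
Appl. Math. Optim. {\bf 83} (2021), 1877--1917. The numbering used here is that of arXiv:1811.07667.

\bibitem{DPS}
F. Dell'Oro, L. Paunonen and D. Seifert, {\it Optimal energy decay rates for Klein-Gordon equations with Kelvin-Voigt damping}, arXiv:2603.26274.

\bibitem{KATO}
T. Kato, {\it Perturbation theory for linear operators}, Springer, Berlin, 1976.

\bibitem{LT}
C. Liaw and S. Treil, {\it Preservation of absolutely continuous spectrum for contractive operators}, arXiv:2010.07908.

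\bibitem{LZ}
Z. Liu and Q. Zhang, {\it A note on the polynomial stability of a weakly damped elastic abstract system},
Z. Angew. Math. Phys. {\bf 66} (2015), 1799--1804.

\bibitem{LV}
Yu.I. Lyubich and Q.P. V\~u, {\it Asymptotic stability of linear differential equations in Banach spaces},
Studia Math. {\bf 88} (1988), 37--42.

\bibitem{MT}
V. M\"uller and Yu. Tomilov, {\it Joint numerical ranges and compressions of powers of operators}, arXiv:1711.07931.

\bibitem{PAZY}
A. Pazy, {\it Semigroups of linear operators and applications to partial differential equations}, Springer, New York, 1983.

\bibitem{RG}
M. Roschkowski and H. Gernandt, {\it A toolbox for quantitative rate comparisons of the long- and short-time decay of degenerately dissipative systems},
arXiv:2612.15865.

\bibitem{NF}
B. Sz.-Nagy and C. Foias, {\it Harmonic analysis of operators on Hilbert space}, North-Holland, Amsterdam, 1970.

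\bibitem{TOM}
Yu. Tomilov, {\it A resolvent approach to stability of operator semigroups}, J. Operator Theory {\bf 46} (2001), 63--98.

\end{thebibliography}

\end{document}
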